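\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}

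\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{qthm}{Theorem}
\renewcommand{\theqthm}{\Alph{qthm}}
\newtheorem{qprop}[qthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Rationality of monodromy groups without ordinariness]
{On the rationality of algebraic monodromy groups in characteristic zero without ordinariness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hui proved that the connected algebraic monodromy groups of a pure $E$-compatible system on a smooth variety over a finite field have a common $E$-form. His analogue in characteristic zero assumes $E=\Q$ and a positive density of ordinary places. We obtain common $E$-forms in characteristic zero at all finite places, for every number field $E$, with no ordinariness assumption. For the geometric monodromy groups of a system on a variety over a number field, the result is unconditional. For Galois representations satisfying Hui's two remaining conditions, a common form exists if and only if almost all the groups are quasi-split. We prove this last property, together with Hui's Hypothesis H, for a class of absolutely irreducible cohomological systems that includes all those of types $A$ and $C$. When $E$ is totally imaginary, the tautological representations have a common form without any irreducibility assumption.
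\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Mumford-Tate type question}
Let $Y$ be a smooth projective variety over a number field $K$. According to the Mumford-Tate conjecture, the connected algebraic monodromy groups of the Galois representations $H^w(Y_{\overline K},\Q_\ell)$ all come by base change from one reductive group over $\Q$. One can ask for such a group for any compatible system, whether or not a Hodge structure is available.

We fix the setting. Let $k$ be a finite field or a number field, and let $X$ be a smooth geometrically connected variety over $k$, possibly a point. Put $\cX=X$ if $k$ is finite. Otherwise let $\cX$ be a smooth model of $X$ over some $\cO_k[1/N]$. Let $E\subset\overline\Q$ be a number field and $\cP$ the set of its finite places whose residue characteristic differs from the characteristic of $k$. An \emph{$E$-compatible system} is a family of continuous semisimple representations
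\[
\rho_\bullet=\{\rho_\lambda:\pi_1(X)\to\GL_n(E_\lambda)\}_{\lambda\in\cP}
\]
with two properties. First, $\rho_\lambda$ factors through $\pi_1(\cX[1/\ell])$ when $\lambda\mid\ell$. Second, for each closed point $t\in\cX$, with residue field of size $q_t$ and characteristic $p_t$, the characteristic polynomial $P_t$ of $\rho_\lambda(\Fr_t)$ has coefficients in $E$ and is the same for all $\lambda\nmid p_t$. The system is \emph{pure} if there is $w\in\Z$ such that, for every $t$, all complex absolute values of all roots of $P_t$ equal $q_t^{w/2}$.

Write $\bG_\lambda$ and $\bG_\lambda^{\geo}$ for the Zariski closures of the images of $\pi_1(X)$ and $\pi_1(X_{\overline k})$. A \emph{common $E$-form} of a family of $E_\lambda$-groups $\bM_\lambda$ is an $E$-group $\bG$ with $\bG\times_EE_\lambda\cong\bM_\lambda$ for every $\lambda$ in the index set. A common $E$-form of representations $\bM_\lambda\hookrightarrow\GL_{n,E_\lambda}$ is a subgroup $\bG\subset\GL_{n,E}$ whose base changes are $\GL_n(E_\lambda)$-conjugate to the $\bM_\lambda$. If $\cL$ is a set of rational primes, $\lambda\mid\cL$ means that $\lambda$ lies above a member of $\cL$.

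The study of these groups began with Serre's Frobenius tori \cite{Se81} and the density one results of Larsen and Pink \cite{LP92}. Over finite fields, Chin \cite{Ch04} found a common form after an extension of $E$, and Hui removed the extension.

\begin{qthm}[{\cite[Thm. 1.1]{Hu25}}]\label{Hui}
Suppose that $k$ is finite and $\rho_\bullet$ is pure. Then the groups $\bG_\lambda^\circ$, $\lambda\in\cP$, have a common $E$-form. If one of them is absolutely irreducible on $E_\lambda^n$, then their tautological representations have a common $E$-form.
\end{qthm}

Less is known in characteristic zero. Pink \cite[Thm. 5.13]{Pi98} constructed a common $\Q$-form on a density one set of primes for abelian varieties with geometric endomorphism ring $\Z$. Hui \cite{Hu18} constructed one at all large primes for certain systems of type $A$. The statement closest to ours is \cite[Thm. 1.6]{Hu25} (we follow the numbering of the arXiv version). It asserts that the groups attached to $H^w(Y_{\overline K},\Q_\ell)$, assumed connected, have a common $\Q$-form at all primes under the following three conditions, with $\cL$ the set of all primes.
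\begin{enumerate}[(a)]
\item (Ordinariness) The cohomology is ordinary at a positive density set of places of $K$.
\item (Constant type on $\cL$) There is a connected reductive $\bG_\C\subset\GL_{n,\C}$ to which $\bG_\lambda$ becomes conjugate over $\C$, for every $\lambda\mid\cL$.
\item (Invariance of roots) If $\bT'$ is a maximal torus of $\bG_\C^{\der}$, then the normalizer of $\bT'$ in $\GL_{n,\C}$ permutes the roots of $\bG_\C^{\der}$.
\end{enumerate}
Condition (a) is open in general, even for abelian varieties. Its role is to carry the Frobenius torus of a place $t$ over to the prime $p_t$. The method also uses a real place of the coefficient field, and totally imaginary $E$ is left open in \cite[\S3.6(6)]{Hu25}.

A connected reductive group over $E$ is quasi-split at almost all places. Hence a common form can exist only if the following holds.
\begin{enumerate}
\item[(d)] (Quasi-splitness on $\cL$) $\bG_\lambda$ is quasi-split for all but finitely many $\lambda\mid\cL$.
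\end{enumerate}
In \cite[Thm. 1.6]{Hu25} this property is part of the conclusion, and it is deduced from Main theorem II of that paper. However, Main theorem II is false as stated (see \S\ref{counter}), so (d) is not established there. We therefore treat (d) as a separate problem.

\subsection{The results of the paper}
\subsubsection{Varieties over number fields}
Our first result extends Theorem \ref{Hui} to characteristic zero, where $\cP$ consists of all finite places of $E$. None of (a)--(d) is assumed.

\begin{thm}\label{thm1}
Let $k$ be a finite field or a number field, and let $\rho_\bullet$ be a pure $E$-compatible system of $\pi_1(X)$. Let $\{\bM_\lambda\}_{\lambda\in\cP}$ be one of the following families:
\begin{enumerate}[(1)]
\item $\bM_\lambda=(\bG_\lambda^{\geo})^\circ$;
\item $\bM_\lambda=\bG_\lambda^\circ$, provided that $\bG_\lambda^\circ/(\bG_\lambda^{\geo})^\circ$ is a torus for one $\lambda$.
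\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item The groups $\bM_\lambda$, $\lambda\in\cP$, have a common $E$-form.
\item If $E$ is totally imaginary, or if one $\bM_\lambda$ is absolutely irreducible on $E_\lambda^n$, then the representations $\bM_\lambda\hookrightarrow\GL_{n,E_\lambda}$, $\lambda\in\cP$, have a common $E$-form.
\end{enumerate}
\end{thm}

For finite $k$ the proviso in (2) is automatic. The new assertion in that case is that irreducibility can be dropped when $E$ is totally imaginary. For the cohomology of a smooth projective family in characteristic zero, case (1) also follows from comparison with singular cohomology. Here $\rho_\bullet$ is not assumed to come from geometry.

\subsubsection{Galois representations}
Now let $X=\mathrm{Spec}\,K$ for a number field $K$. We say that $\rho_\bullet$ has \emph{finitely many slopes} if the numbers $u(\alpha)/u(q_t)$ form a finite set, as $t$ runs over the closed points of $\cX$, $\alpha$ over the roots of $P_t$, and $u$ over the valuations of $\overline\Q$ above $p_t$. This holds for the cohomology of smooth projective varieties \cite[Thm. 1.1]{LP97}, and so for its compatible summands.

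\begin{thm}\label{thm2}
Let $\rho_\bullet$ be a pure $E$-compatible system of $\Gal(\overline K/K)$ with finitely many slopes and connected algebraic monodromy groups. Let $\cL$ be any set of primes, possibly the set of all primes, for which (b) and (c) hold.
\begin{enumerate}[(i)]
\item There is a quasi-split $E$-group $\bG^*$ such that $\bG_\lambda$ is an inner form of $\bG^*\times_EE_\lambda$ for every $\lambda\mid\cL$.
\item The groups $\bG_\lambda$, $\lambda\mid\cL$, have a common $E$-form if and only if (d) holds.
\item Assume (d). If $E$ is totally imaginary, or if $\bG_\C$ is irreducible on $\C^n$, then the representations $\bG_\lambda\hookrightarrow\GL_{n,E_\lambda}$, $\lambda\mid\cL$, have a common $E$-form.
\end{enumerate}
\end{thm}

Hypothesis H of \cite{Hu25} says that for large $\ell$ the Galois image lies in a hyperspecial maximal compact subgroup of $\bG_\ell(\Q_\ell)$. It implies (d). The adelic and integral statements \cite[Cor. 1.9, 1.10]{Hu25} assume Hypothesis H and otherwise use only the existence of a common form. They therefore hold without ordinariness. We also obtain the common form of \cite{Hu18} at all primes, unconditionally.

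\begin{cor}\label{corA}
Let $\rho_\bullet$ be the semisimplification of $\{H^w(Y_{\overline K},\Q_\ell)\}_\ell$, and suppose that the $\bG_\ell$ are connected. Assume that for one prime $\ell$, every simple factor of $\bG_\ell$ over $\overline\Q_\ell$ has type $A_r$ with $r\in\{4,6\}$ or $r\geq9$, and at most one has type $A_4$. Then the groups $\bG_\ell$, for all primes $\ell$, have a common $\Q$-form.
\end{cor}

\subsubsection{Hypothesis H}
For cohomological systems, condition (d) is known in type $A$, for abelian varieties, and for $H^2$ of hyperk\"ahler varieties \cite{HL16,HL20}. We prove further cases. Consider the following property of a connected reductive $\bG_\C\subset\GL_{n,\C}$.
\begin{enumerate}
\item[(S)] For every connected semisimple subgroup of $\bG_\C^{\der}$ of maximal rank, all irreducible constituents of $\C^n$ are self-dual.
\end{enumerate}
Suppose that $\C^n$ is an irreducible self-dual representation of $\bG_\C^{\der}$. Then (S) holds whenever all simple factors have type $A$ or $C$, with no restriction on the highest weight. Factors of types $B$ and $D$ may be added if they act with a highest weight $(a,b,0,\dots,0)$, where $a,b\in\Z$ (Lemma \ref{exS}).

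\begin{thm}\label{thm3}
Let $Y$ be a smooth projective variety over a number field $K\subset\C$, with $K$ large enough that the algebraic monodromy groups of $H^w(Y_{\overline K},\Q_\ell)$ are connected. Let $U\subset H^w(Y(\C),\Q)$ be a Hodge substructure such that $U_\ell:=U\otimes\Q_\ell$ is Galois stable for all $\ell$, for example the whole cohomology or its primitive part. Let $\bG_\ell$ be the algebraic monodromy group of $U_\ell$.

There is a constant $\ell_0$ with the following property. If $\ell>\ell_0$, $U_\ell$ is absolutely irreducible, and $\bG_\ell$ satisfies (S) over $\C$, then $\bG_\ell$ is unramified and the Galois image lies in a hyperspecial maximal compact subgroup of $\bG_\ell(\Q_\ell)$.
\end{thm}

For such systems we can drop both ordinariness and Hypothesis H, and we need not assume (d).

\begin{cor}\label{corS}
In the situation of Theorem \ref{thm3}, assume that the semisimplifications of the $U_\ell$ form a $\Q$-compatible system. Let $\cL$ be a set of primes for which (b) holds, with $\bG_\C$ irreducible and satisfying (c) and (S). Then the representations $\bG_\ell\hookrightarrow\GL_{U_\ell}$, $\ell\in\cL$, have a common $\Q$-form $\bG\subset\GL_{n,\Q}$. The identifications can be chosen so that the Galois group maps into the restricted product of the groups $\bG(\Q_\ell)$, $\ell\in\cL$.
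\end{cor}

We do not prove that a common form exists for every smooth projective $Y$. See \S\ref{final} for what remains.

\subsection{The structure of the paper}
The main theorem of \S2 produces a common form from one Frobenius element. Like \cite[Main theorem I]{Hu25}, it reads off a quasi-split group from the Frobenius torus and then globalizes the local inner twists. Hui cancels the global obstruction at a place above $p_t$, and so loses control of the form there. We cancel it at a real place. When $E$ has no real place, purity lets us descend the adjoint groups to a totally real subfield first. The resulting form is quasi-split above $p_t$. If $t$ is chosen so that $p_t$ splits completely in a suitable number field, this form is automatically the correct one above $p_t$ (Lemma \ref{missing}). This choice replaces ordinariness.

The results of \S1.2 are proved in \S3. Theorem \ref{thm3} is independent of \S2. It compares the self-dual lattice of integral cohomology with a lattice coming from the Bruhat-Tits building. Quoted results are labelled by letters.

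\section{Main theorem}

\subsection{Statement}\label{statement}
In \S\S2.1--2.5, $\rho_\bullet$ is a pure $E$-compatible system with connected groups $\bG_\lambda$. An embedding $\iota:\overline\Q\to\overline\Q_\ell$ determines a place $\lambda$ of $E$. Write $\rho_\iota$ and $\bG_\iota$ for the base changes of $\rho_\lambda$ and $\bG_\lambda$ to $\overline\Q_\ell$.

For a closed point $t\in\cX$, let $\Omega_t$ be the multiset of roots of $P_t$, and let $\X_t\subset\overline\Q^\times$ be the group that they generate. For $\ell\neq p_t$, let $\bT_{t,\iota}\subset\bG_\iota$ be the smallest algebraic subgroup containing the semisimple part $\rho_\iota(\Fr_t)_s$. Evaluation at this element, followed by $\iota^{-1}$, identifies the character group of $\bT_{t,\iota}$ with $\X_t$ and the weights of $\rho_\iota$ with $\Omega_t$.

We call $t$ \emph{maximal} if $\bT_{t,\iota}$ is a maximal torus of $\bG_\iota$. This does not depend on $\iota$, because the rank of $\bG_\iota$ does not (Theorem \ref{Serre} below). For maximal $t$, the roots of $\bG_\iota$ form a subset $R_\iota\subset\X_t$.

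\begin{definition}
Let $\cL$ be a non-empty set of primes. The point $t$ is \emph{rigid on $\cL$} if $p_t\notin\cL$, $t$ is maximal, and $R_\iota$ is the same set $R$ for all $\iota:\overline\Q\to\overline\Q_\ell$ with $\ell\in\cL$.
\end{definition}

This is the rigidity condition of \cite{Hu25}, phrased for a Frobenius torus.

\begin{mainthm}
Suppose that some closed point of $\cX$ is rigid on $\cL$.
\begin{enumerate}[(i)]
\item There is a quasi-split $E$-group $\bG^*$ such that $\bG_\lambda$ is an inner form of $\bG^*\times_EE_\lambda$ for all $\lambda\mid\cL$.
\item If (d) holds, then the $\bG_\lambda$, $\lambda\mid\cL$, have a common $E$-form $\bG$ which is quasi-split at every finite place not above $\cL$.
\item Suppose in addition that $E$ is totally imaginary, or that $\rho_\lambda$ is absolutely irreducible for some $\lambda\mid\cL$. Then $\bG$ in (ii) can be chosen inside $\GL_{n,E}$, as a common $E$-form of the representations.
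\end{enumerate}
\end{mainthm}

\subsection{Forms of reductive groups}\label{forms}
A connected reductive group $\bG$ over a field $F$ of characteristic zero has a based root datum $\Psi(\bG)$ with an action of $\Gal(\overline F/F)$. It can be computed from any maximal $F$-torus: choose a basis of the roots, and correct the Galois action on characters by Weyl group elements so that it preserves the basis. Every based root datum with a continuous Galois action belongs to a quasi-split group.

Let $\bG^*$ be quasi-split. A \emph{marked form} of $\bG^*$ is an $F$-group $\bG$ with an equivariant isomorphism $\Psi(\bG)\cong\Psi(\bG^*)$. Marked forms are classified by $H^1(F,\bG^{*,\ad})$. The class of $\bG$ equals that of $\bG^{\ad}$, and it is trivial exactly when $\bG$ is quasi-split. See \cite[Ch. 16]{Sp98} or \cite[\S\S2.3--2.4]{Hu25}.

\begin{qthm}[Tits {\cite[Thm. 3.3, 7.2]{Ti71}}]\label{Tits}
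For a dominant weight $\omega$ of $\bG$, let $F(\omega)$ be the fixed field of its stabilizer, and let $V_\omega$ be the irreducible representation over $\overline F$ of highest weight $\omega$. There are classes $A_\omega\in\mathrm{Br}(F(\omega))$, compatible with field extension and trivial when $\bG$ is quasi-split, with the following property. A representation $\bigoplus_\omega V_\omega^{m_\omega}$ with Galois invariant multiplicities is defined over $F$ if and only if the index of $A_\omega$ divides $m_\omega$ for all $\omega$. Its $F$-form is then unique up to isomorphism.
\end{qthm}

\subsection{Local-global aspects}
For a connected reductive group $\bH$ over a number field $F$, let $\pi_1(\bH)$ be the cocharacter lattice modulo the coroot lattice, and put $\Gamma_F=\Gal(\overline F/F)$.

\begin{qthm}[Kottwitz {\cite[Prop. 2.6]{Ko86}}; see also {\cite[Thm. 5.16]{Bo98}}]\label{Kottwitz}
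There is an exact sequence of pointed sets
\[
H^1(F,\bH)\longrightarrow\bigoplus_\mu H^1(F_\mu,\bH)\xrightarrow{\ \sum\kappa_\mu\ }\bigl(\pi_1(\bH)_{\Gamma_F}\bigr)_{\mathrm{tor}},
\]
where $\mu$ runs over all places of $F$. The maps $\kappa_\mu$ are functorial in $\bH$, and for tori they are induced by the Tate-Nakayama isomorphisms.
\end{qthm}

We use the following standard consequence.

\begin{lemma}\label{real}
Let $\bH$ be an adjoint group over $F$. Let $\infty$ be a real place at which complex conjugation acts on $\Psi(\bH)$ as the opposition involution. Given classes $\xi_\mu\in H^1(F_\mu,\bH)$ at the finite places, almost all trivial, there is $\xi\in H^1(F,\bH)$ which localizes to them and is trivial at all archimedean places other than $\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{Kottwitz} it is enough to show that $\kappa_\infty$ is surjective. The group $\bH\times_FF_\infty$ is an inner form of the compact form, so it contains a compact maximal torus $\bS$. Complex conjugation acts as $-1$ on $X_*(\bS)$. Hence $H^1(\R,\bS)=X_*(\bS)/2X_*(\bS)$ is the whole group of coinvariants of $X_*(\bS)$. This group surjects onto $\pi_1(\bH)_{\Gamma_F}$, and by functoriality the surjection factors through $\kappa_\infty$.
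\end{proof}

\subsection{Descent to the totally real subfield}
Let $\Q^{\mathrm{cm}}$ be the union of the CM subfields of $\overline\Q$, and let $c$ be its complex conjugation. By purity, each root $\alpha$ of each $P_t$ lies in $\Q^{\mathrm{cm}}$ and satisfies
\begin{equation}\label{weil}
c(\alpha)=q_t^w/\alpha .
\end{equation}
So all the $P_t$ have coefficients in $E_1:=E\cap\Q^{\mathrm{cm}}$. Let $E_0$ be the subfield of $E_1$ fixed by $c$. It is totally real. The next lemma is a case of Vinberg's descent to the adjoint trace field \cite{Vi71}. A related descent of monodromy groups appears in \cite[\S3]{BH26}.

\begin{lemma}\label{descent}
Let $\mu$ be a place of $E_0$ lying below a member of $\cP$. There are an adjoint group $\bH_\mu$ over $E_{0,\mu}$ and a homomorphism $r_\mu:\pi_1(X)\to\bH_\mu(E_{0,\mu})$ such that, for every $\lambda\mid\mu$, the base change of $(\bH_\mu,r_\mu)$ to $E_\lambda$ is isomorphic to $(\bG_\lambda^{\ad},\rho_\lambda^{\ad})$.
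\end{lemma}

\begin{proof}
Put $F=E_{0,\mu}$. Each $E_0$-embedding $\tau:E\to\overline F$ gives a representation $\rho_\tau$ over $\overline F$ with monodromy group $\bG_\tau$. Two such embeddings $\tau,\tau'$ either agree on $E_1$ or differ there by $c$. By \eqref{weil}, Chebotarev's theorem and semisimplicity, $\rho_{\tau'}$ is isomorphic to $\rho_\tau$ or to a Tate twist of its dual. In both cases the pairs $(\bG_\tau^{\ad},\rho_\tau^{\ad})$ and $(\bG_{\tau'}^{\ad},\rho_{\tau'}^{\ad})$ are isomorphic. The isomorphism is unique, since the images are Zariski dense.

The conjugate of the pair for $\tau$ under $\sigma\in\Gal(\overline F/F)$ is the pair for $\sigma\tau$. So these isomorphisms form a descent datum, the cocycle condition being forced by uniqueness. The datum is continuous, because on an open subgroup it is the one given by $\bG_\lambda^{\ad}$. Let $(\bH_\mu,r_\mu)$ be the descended pair. By uniqueness again, its isomorphism with $(\bG_\lambda^{\ad},\rho_\lambda^{\ad})$ is defined over $E_\lambda$ for every $\lambda\mid\mu$.
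\end{proof}

\subsection{Proof of the main theorem}
Let $t$ be rigid on $\cL$, with set of roots $R\subset\X_t$.

\subsubsection{Proof of (i)}
The quadratic form $y\mapsto\sum_{\chi\in\Omega_t}\langle\chi,y\rangle^2$ on the dual of $\X_t$ is positive definite and invariant under the Weyl group of every $\bG_\iota$. Hence the coroots are determined by $R$ and $\Omega_t$, and all the $\bG_\iota$ above $\cL$ have the same root datum on $\X_t$. For $\sigma\in\Gal(\overline\Q/E_1)$ we have $\rho_{\iota\sigma}\cong\rho_\iota$, and so $R_{\iota\sigma}=\sigma^{-1}R_\iota$. Thus $\Gal(\overline\Q/E_1)$ preserves $\Omega_t$, $R$ and the root datum.

Let $\bT$ be the $E$-torus with character group $\X_t$. Let $\bG^*$ be the quasi-split $E$-group obtained from this root datum and Galois action as in \S\ref{forms}. The inclusion $\X_t\subset\overline\Q^\times$ is a point of $\bT(E)$. For $\lambda\mid\cL$ there is a unique embedding $\bT\times_EE_\lambda\to\bG_\lambda$ sending this point to $\rho_\lambda(\Fr_t)_s$. Its image is a maximal torus with roots $R$. This makes $\bG_\lambda$ a marked form of $\bG^*\times_EE_\lambda$, which proves (i). Let $\xi_\lambda\in H^1(E_\lambda,\bG^{*,\ad})$ be its class.

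\subsubsection{Proof of (ii)}
Let $\xi_\lambda$ be the trivial class at the finite places not above $\cL$. By (d), almost all $\xi_\lambda$ are trivial. It suffices to find $\xi\in H^1(E,\bG^{*,\ad})$ with these localizations, and to let $\bG$ be the corresponding marked form.

Every root is a quotient of two elements of $\Omega_t$. By \eqref{weil}, every complex conjugation therefore acts as inversion on the root lattice $\langle R\rangle\subset\overline\Q^\times$. So it induces the opposition involution on the adjoint based root datum.

Suppose that $E$ has a real place $\infty$. Then Lemma \ref{real} gives $\xi$, and $\bG$ is quasi-split at all the other archimedean places.

Suppose that $E$ is totally imaginary. The set $R$ is stable under $\Gal(\overline\Q/E_1)$ and under complex conjugation, hence under $\Gal(\overline\Q/E_0)$. Let $\bS$ be the $E_0$-torus with character group $\langle R\rangle$, and let $\bH^*$ be the associated quasi-split adjoint $E_0$-group. Then $\bH^*\times_{E_0}E=\bG^{*,\ad}$.

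Let $\mu$ be a place of $E_0$ above $\cL$. As in the proof of (i), the element $r_\mu(\Fr_t)_s$ from Lemma \ref{descent} embeds $\bS\times_{E_0}E_{0,\mu}$ in $\bH_\mu$ as a maximal torus with roots $R$. Thus $\bH_\mu$ is a marked form of $\bH^*\times_{E_0}E_{0,\mu}$. The isomorphisms of Lemma \ref{descent} match the Frobenius elements, and so they respect the markings. Hence the class $[\bH_\mu]$ restricts to $\xi_\lambda$ for every $\lambda\mid\mu$.

Put $\eta_\mu=[\bH_\mu]$ if $\xi_\lambda$ is non-trivial for some $\lambda\mid\mu$. At all other finite places of $E_0$, let $\eta_\mu$ be trivial. Then almost all $\eta_\mu$ are trivial, and $\eta_\mu$ restricts to $\xi_\lambda$ whenever $\lambda\mid\mu$. Lemma \ref{real} over $E_0$ gives $\eta\in H^1(E_0,\bH^*)$ with these localizations. Take $\xi$ to be the restriction of $\eta$ to $E$.

\subsubsection{Proof of (iii)}
The multiset $\Omega_t$ is the formal character of a faithful representation $V=\bigoplus_\omega V_\omega^{m_\omega}$ of $\bG$ over $\overline\Q$, with Galois invariant multiplicities. This representation is defined over $E_\lambda$ for every finite place $\lambda$. Indeed, if $\lambda\mid\cL$, then the tautological representation of $\bG_\lambda$ is a form of it, and otherwise $\bG$ is quasi-split at $\lambda$. By Theorem \ref{Tits}, the class $m_\omega A_\omega\in\mathrm{Br}(E(\omega))$ vanishes at every finite place.

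If $E$ is totally imaginary, then $E(\omega)$ has no real place, and so $m_\omega A_\omega=0$. Otherwise $V=V_\omega$ is irreducible by assumption, and $E(\omega)=E$. Then $A_\omega$ vanishes at all places except possibly $\infty$, so $A_\omega=0$ by reciprocity. Over a number field, index and order agree. Hence in both cases $V$ is defined over $E$. By the uniqueness in Theorem \ref{Tits}, its base change to $E_\lambda$ is the tautological representation of $\bG_\lambda$ for all $\lambda\mid\cL$. \qed

\subsection{The missing prime}
The main theorem gives no comparison at the residue characteristic of $t$. The following lemma recovers this prime.

\begin{lemma}\label{missing}
Let $\cL$ be a set of primes, and let $\bM_\lambda$ be a connected reductive $E_\lambda$-group for each $\lambda\mid\cL$. Let $\cS_0$ be a set of primes which, up to a set of density zero, contains all primes that split completely in some number field $L_0$. Suppose that for each $p\in\cS_0$, the $\bM_\lambda$ with $\lambda\mid\cL\setminus\{p\}$ have a common $E$-form $\bG^{(p)}$ that is quasi-split above $p$. Then some $\bG^{(p)}$ is a common $E$-form of all the $\bM_\lambda$, $\lambda\mid\cL$. The same holds for representations in place of groups.
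\end{lemma}

\begin{proof}
Fix $p_1\in\cS_0$, and a finite Galois extension $L/\Q$ that contains $L_0$ and $E$ and splits $\bG^{(p_1)}$. Let $\cS$ be the set of $p\in\cS_0\setminus\{p_1\}$ that split completely in $L$. If some $p\in\cS$ is not in $\cL$, then $\bG^{(p)}$ works. So assume $\cS\subset\cL$. For every $\lambda\mid\cS$, the field $L$ embeds in $E_\lambda$ over $E$, and hence $\bM_\lambda\cong\bG^{(p_1)}\times_EE_\lambda$ is split.

Take $p\in\cS$. The group $\bG^{(p)}$ is split at all places above $\cS\setminus\{p\}$. The places of $L$ above this set have density one. By Chebotarev's theorem, $\Gal(\overline\Q/L)$ acts trivially on $\Psi(\bG^{(p)})$. Since $\bG^{(p)}$ is quasi-split above $p$, and $p$ splits completely in $L$, the group $\bG^{(p)}$ is split above $p$.

Comparison at another prime of $\cS$ shows that $\bG^{(p)}$ and $\bG^{(p_1)}$ are isomorphic over $\overline\Q$. For $\lambda\mid p$, the groups $\bG^{(p)}\times_EE_\lambda$ and $\bM_\lambda$ are therefore split with isomorphic root data, and so they are isomorphic. In the case of representations, the isomorphism of root data can be chosen to match the formal characters. A representation of a split group is determined by its formal character.
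\end{proof}

\subsection{The quasi-split condition}\label{counter}
Main theorem II of \cite{Hu25} starts from groups $\bG_\lambda\subset\GL_{n,E_\lambda}$ at all finite places which share a maximal torus defined over $E$. It assumes that they have a constant absolute type, by isomorphisms whose restriction to the torus is independent of $\lambda$. It also assumes that the torus modulo the center is anisotropic at some place and at all real places. It concludes that a common form exists. The following example shows that these assumptions do not imply (d).

\begin{prop}
Let $\bG_\ell=\SO(x^2+y^2+\ell z^2)\subset\GL_{3,\Q_\ell}$ and $\bT=\SO(x^2+y^2)\subset\GL_{3,\Q}$. These groups satisfy the assumptions just listed, and the $\bG_\ell$ have no common $\Q$-form.
\end{prop}

\begin{proof}
The torus $\bT$ is maximal in every $\bG_\ell$ and is anisotropic over $\R$. The substitution $(u,v,z')=(x+iy,\,x-iy,\,\sqrt\ell\,z)$ conjugates $\bG_\ell$ to $\SO(uv+z'^2)$ over $\overline\Q_\ell$, and its effect on $\bT$ does not depend on $\ell$. If $\ell\equiv3\pmod4$, then $-\ell$ is not a norm from the unramified extension $\Q_\ell(i)$, so $\bG_\ell$ is anisotropic. Thus (d) fails.
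\end{proof}

The step that fails in \cite[\S2.6.4]{Hu25} is the injectivity of restriction to the maximal torus. This map of pointed cohomology sets has trivial kernel, but its other fibers need not be singletons. Theorem \ref{Hui} does not depend on that step.

\section{Rationality of algebraic monodromy groups}

\subsection{Frobenius tori and characters}
We quote two results.

\begin{qthm}[Serre \cite{Se81}; see {\cite[\S6]{LP92}}, {\cite[\S\S3.2--3.3]{Hu25}}]\label{Serre}
For any compatible system, the rank of $\bG_\lambda$ and the open subgroup $\rho_\lambda^{-1}(\bG_\lambda^\circ)$ do not depend on $\lambda$. If $X=\mathrm{Spec}\,K$ and the system is pure, with finitely many slopes and connected groups, then the maximal places of $K$ have density one.
\end{qthm}

\begin{qthm}[Chin \cite{Ch04}, D'Addezio {\cite[Thm. 4.3.2]{DA20}}; see {\cite[Thm. B, B$'$]{Hu25}}]\label{Chin}
If $k$ is finite and $\rho_\bullet$ is pure with connected groups, then some closed point of $X$ is rigid on the set of all primes other than the characteristic.
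\end{qthm}

For an algebraic Hecke character $\psi$, write $\psi_\iota$ for the $\ell$-adic character with $\psi_\iota(\Fr_v)=\iota(\psi(v))$. The next lemma follows the idea of \cite{Hu13}, where an abelian system is adjoined in order to locate the derived group.

\begin{lemma}\label{hecke}
Let $k$ be a number field, let $X(k)\neq\emptyset$, and let the $\bG_\lambda$ be connected. Let $\beta_1,\dots,\beta_d$ be independent characters of one $\bG_{\iota_0}$ which are trivial on $\bG_{\iota_0}^{\geo}$. Then there are algebraic Hecke characters $\psi_1,\dots,\psi_d$ of $k$, with linearly independent infinity types, such that for every $\iota$ and $j$ some positive power of $\psi_{j,\iota}$ comes from a character of $\bG_\iota$.
\end{lemma}

\begin{proof}
The character $\beta_j\circ\rho_{\iota_0}$ factors through $\Gal(\overline k/k)$, and it is a direct summand of a tensor construction on $\rho_{\iota_0}$. Restrict along a $k$-point of $X$ and semisimplify. The character becomes an abelian direct summand of an $E$-rational semisimple Galois representation. Such a summand is locally algebraic \cite[Thm. 1.1]{BH25}. So it equals $\psi_{j,\iota_0}$ for an algebraic Hecke character $\psi_j$. No non-trivial product of powers of the $\psi_j$ has finite order, so their infinity types are independent.

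After enlarging $E$ and shrinking $\cX$, the sum $\rho_\bullet\oplus\psi_{j,\bullet}$ is a compatible system. Its monodromy group at $\iota_0$ is isomorphic to $\bG_{\iota_0}$. By Theorem \ref{Serre}, its monodromy group at $\iota$ has the same rank as $\bG_\iota$. The kernel of the projection of that group to $\bG_\iota$ is therefore a finite subgroup of $\mathbb G_m$, of order $m$ say. Then $\psi_{j,\iota}^m$ comes from $\bG_\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Identity components do not change under a finite \'etale cover of $X$ or a finite extension of $k$. By Theorem \ref{Serre}, we may assume that all $\bG_\lambda$ are connected and that $X(k)\neq\emptyset$.

\subsubsection{Finite fields}\label{finite}
Let $k$ be finite of characteristic $p$. Theorem \ref{Chin} gives a rigid point, and Theorem \ref{Hui} gives (d). The main theorem then proves case (2), with a common form that is quasi-split above $p$. By Deligne \cite[1.3.9]{De80}, $(\bG_\lambda^{\geo})^\circ$ is semisimple. Since $\bG_\lambda/\bG_\lambda^{\geo}$ is abelian, $(\bG_\lambda^{\geo})^\circ$ is the derived group of $\bG_\lambda$. Taking derived groups proves case (1), again with a form that is quasi-split above $p$.

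\subsubsection{Number fields, case (1)}
Enlarge $N$ so that $\cX$ is the complement of a relative normal crossings divisor in a smooth proper $\cO_k[1/N]$-scheme. Each $\rho_\lambda$ is tame along this divisor, whose generic points have characteristic zero. We can thus apply tame specialization \cite[Exp. XIII, \S2]{SGA1}. For every place $v\nmid N$ of $k$ and every $\lambda\nmid p_v$, it shows that the geometric fundamental groups of $X$ and of the fiber $\cX_v$ have the same image under $\rho_\lambda$, up to conjugation.

This image acts semisimply, being normal in the image of $\rho_\lambda$. So the $\bG_\lambda^{\geo}$ with $\lambda\nmid p_v$, together with their representations, are the geometric monodromy groups of the semisimplification of $\rho_\bullet|_{\cX_v}$. By \S\ref{finite}, the hypothesis of Lemma \ref{missing} holds for all but finitely many $p$, with $\cL$ the set of all primes. In the situation of (ii) it holds for the representations. This proves case (1).

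\subsubsection{Number fields, case (2)}
Put $\bQ_\iota=\bG_\iota/\bG_\iota^{\geo}$. This connected reductive group receives a homomorphism from $\Gal(\overline k/k)$ with Zariski dense image. Its rank $d$ is independent of $\iota$, by Theorem \ref{Serre} and case (1). By assumption, one $\bQ_{\iota_0}$ is a torus. Apply Lemma \ref{hecke} to a basis of its characters. It follows that every $\bQ_\iota$ has $d$ independent characters, given by powers of the $\psi_{j,\iota}$. So every $\bQ_\iota$ is a torus.

Let $p$ be a large prime that splits completely in $k$, and let $v\mid p$. The prime factorization of $\psi_j(v)$ determines the infinity type of $\psi_j$, because the conjugates of $v$ in the Galois closure are pairwise coprime. Hence $\psi_1(v),\dots,\psi_d(v)$ are multiplicatively independent. So $\Fr_v$ generates a Zariski dense subgroup of $\bQ_\iota$ for all $\ell\neq p$. Together with tame specialization, this shows that $\rho_\lambda(\pi_1(\cX_v))$ is Zariski dense in $\bG_\lambda$ for all $\lambda\nmid p$. Now \S\ref{finite} and Lemma \ref{missing} apply as before. \qed

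\subsection{Proof of Theorem \ref{thm2}}
We may assume that $\cL$ is non-empty. The necessity of (d) was noted in \S1.1.

\begin{prop}\label{rigid}
Under the assumptions of Theorem \ref{thm2}, all but finitely many maximal places $t$ of $K$ are rigid on $\cL\setminus\{p_t\}$.
\end{prop}

\begin{proof}
The argument is a variant of \cite[\S2.2.3]{Hu25}. Let $d$ be the rank of the character group of $\bG_\C$. Apply Lemma \ref{hecke} to a basis of the characters of one $\bG_{\iota_0}$ above $\cL$. Let $t$ be a maximal place at which the $\psi_j$ are unramified and for which $\cL\neq\{p_t\}$. Let $\iota$ lie above $\cL\setminus\{p_t\}$.

By (b), the characters of $\bG_\iota$ form a saturated subgroup of $\X_t$ of rank $d$. It contains powers of $\psi_1(t),\dots,\psi_d(t)$, and these are independent. So it equals
\[
\X^0=\{\chi\in\X_t:\ \chi^m\in\langle\psi_1(t),\dots,\psi_d(t)\rangle\text{ for some }m\geq1\},
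\]
which does not depend on $\iota$.

Let $\bT_\C$ be a maximal torus of $\bG_\C$. By (b) there is an isomorphism $f_\iota:X^*(\bT_\C)\to\X_t$ that carries the weights of $\C^n$ to $\Omega_t$, the roots to $R_\iota$, and $X^*(\bG_\C)$ to $\X^0$. For a second embedding $\iota'$, the automorphism $a=f_{\iota'}^{-1}f_\iota$ preserves the multiset of weights and the subgroup $X^*(\bG_\C)$. So $a$ is induced by an element of $\GL_n(\C)$ that normalizes both $\bT_\C$ and $\bT_\C\cap\bG_\C^{\der}$. By (c), $a$ permutes the roots modulo $X^*(\bG_\C)$.

Moreover, $a$ is an isometry for the Weyl invariant inner product defined by the weights, and the roots are orthogonal to $X^*(\bG_\C)$. Hence $a$ permutes the roots themselves, and $R_\iota=R_{\iota'}$.
\end{proof}

Let $\cS_0$ be the set of residue characteristics of the rigid places in Proposition \ref{rigid}. By Theorem \ref{Serre}, it contains all primes that split completely in $K$, up to a set of density zero. For $p\in\cS_0$, apply the main theorem to $\cL\setminus\{p\}$.

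If (d) holds, parts (ii) and (iii) of the main theorem give the hypothesis of Lemma \ref{missing} for the groups $\bG_\lambda$ and for their representations, respectively. This proves (ii) and (iii). For (i), apply Lemma \ref{missing} to the quasi-split inner forms of the $\bG_\lambda$, taking for $\bG^{(p)}$ the group $\bG^*$ of the main theorem. \qed

\subsubsection{Proof of Corollary \ref{corA}}
The assumption is Hypothesis A of \cite{Hu18}. It is shown there, using \cite{Hu13,HL16}, that it implies (b), (c) and (d) for the set of all primes. Apply Theorem \ref{thm2}(ii). \qed

\subsection{Self-dual lattices and Hypothesis H}
\subsubsection{Three lemmas}

\begin{lemma}\label{exS}
Let $\C^n$ be an irreducible self-dual representation of $\bG_\C^{\der}$. Suppose that each simple factor either has type $A$ or $C$, or has type $B$ or $D$ and acts with highest weight $(a,b,0,\dots,0)$, where $a,b\in\Z$. Then (S) holds.
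\end{lemma}

\begin{proof}
The representation is a tensor product of self-dual representations of the simple factors, and a subgroup of maximal rank decomposes accordingly. So we may consider one factor at a time. In type $A$ there is no proper semisimple subgroup of maximal rank. In type $C$ these subgroups are products of symplectic groups, all of whose representations are self-dual.

In $\SO(W)$ they are products $\prod\SO(W_i)$ with $W=\bigoplus W_i$ and $\dim W_i\neq2$. The given representation occurs in $\Sym^aW\otimes\Sym^bW$. So its constituents under $\SO(W_i)$ have highest weights with at most two non-zero coordinates. These are self-dual, because a non-self-dual representation of $\SO(W_i)$ requires $\dim W_i=2m$ with $m\geq3$ odd, and a highest weight with $m$ non-zero coordinates.
\end{proof}

\begin{lemma}\label{mult}
Let $V$ be an irreducible representation of a complex semisimple group, and let $\alpha$ be a simple root of a factor that acts non-trivially. Then $\alpha$ is the difference of two weights of $V$ of multiplicity one.
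\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector, of weight $\omega$. Choose a shortest path $\alpha_1,\dots,\alpha_m=\alpha$ in the Dynkin diagram with $\langle\omega,\alpha_1^\vee\rangle>0$. Then $\langle\omega,\alpha_j^\vee\rangle=0$ for $j>1$. Put $\omega_j=\omega-\alpha_1-\dots-\alpha_j$.

The weight space of $\omega_j$ is spanned by the vectors obtained by applying the lowering operators $f_1,\dots,f_j$ to $v$, once each, in some order. We have $f_iv=0$ for $i>1$, and non-adjacent operators commute. So only $f_j\cdots f_1v$ can be non-zero. It is non-zero by induction, since $\langle\omega_{j-1},\alpha_j^\vee\rangle>0$. Thus each $\omega_j$ has multiplicity one, and $\alpha=\omega_{m-1}-\omega_m$.
\end{proof}

The third lemma is the elementary part of the invariance of the residue map on equivariant Witt groups; compare \cite{BT20}.

\begin{lemma}\label{witt}
Let $\cO$ be a discrete valuation ring. Let a group $\Delta$ act on a vector space over the fraction field, preserving a non-degenerate symmetric or alternating form and a self-dual lattice $\Lambda$. If $\Lambda'$ is a stable lattice contained in its dual $\Lambda'^\vee$, then every self-dual simple $\cO[\Delta]$-module has even multiplicity in $\Lambda'^\vee/\Lambda'$.
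\end{lemma}

\begin{proof}
For stable lattices $A$ and $B$, put $[A:B]=[A/(A\cap B)]-[B/(A\cap B)]$ in the Grothendieck group. Then
\[
[\Lambda'^\vee:\Lambda']=[\Lambda'^\vee:\Lambda^\vee]+[\Lambda:\Lambda']=[\Lambda:\Lambda']^\vee+[\Lambda:\Lambda'].\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm3}}
Let $\Gamma$ and $\bG$ be the Galois image and the algebraic monodromy group of the semisimplification of $H^w(Y_{\overline K},\Q_\ell)$. When $U_\ell$ is irreducible, $\bG_\ell$ is a quotient of $\bG$.

The \emph{total $\ell$-rank} of a finite group or a compact $\ell$-adic Lie group is a sum over its composition factors of Lie type in characteristic $\ell$. A factor attached to an absolutely simple group of rank $r$ over $\F_{\ell^f}$ contributes $fr$. For the $\F_\ell$-points of a connected algebraic group, it equals the semisimple rank \cite[\S2.3]{HL20}.

\begin{qthm}[Hui {\cite[Thm. A, Cor. B]{Hu15}}]\label{rank}
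For large $\ell$, the total $\ell$-rank of $\Gamma$ equals the rank of $\bG^{\der}$.
\end{qthm}

Below, $\ell$ is large in terms of $Y$, $w$ and $U$. The dimension of the cohomology is fixed, so only finitely many root systems and highest weights occur.

\smallskip
\emph{Step 1: a self-dual lattice.} An ample class over $K$ gives, through the Lefschetz decomposition, a rational polarization form $\phi$ on $H^w(Y(\C),\Q)$. After tensoring with $\Q_\ell$, the Galois group acts by similitudes of $\phi$. The restriction of $\phi$ to the Hodge substructure $U$ is non-degenerate. So for large $\ell$, the stable lattice $\Lambda=U_\ell\cap H^w(Y_{\overline K},\Z_\ell)$ is self-dual for $\phi$.

Let $\bG^{\simc}$ be the simply connected cover of $\bG^{\der}$, and let $\Gamma'$ be the preimage of $\Gamma$ in $\bG^{\simc}(\Q_\ell)$. Then $\Gamma'$ preserves $\phi$ and $\Lambda$. The map $\Gamma'\to\Gamma$ has central kernel, and its image contains all commutators. So $\Gamma'$ and $\Gamma$ have the same total $\ell$-rank.

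\smallskip
\emph{Step 2: a subgroup of maximal rank.} Fix one maximal place of $K$. Its Frobenius torus is defined over $\Q$ and gives a maximal torus of $\bG$. Hence for large $\ell$, the group $\bG$ splits over the maximal unramified extension $F$ of $\Q_\ell$. Let $\cO$ be the ring of integers of $F$.

The compact group $\Gamma$ fixes a point $x$ in the building of $\bG^{\ad}$ over $\Q_\ell$ \cite[\S2.3]{Ti79}. Over $F$, choose an apartment containing $x$, with split maximal torus $\bT\subset\bG^{\simc}$ and roots $R$. A Chevalley system identifies the apartment with $X_*(\bT)\otimes\R$. The stabilizer of $x$ in $\bG^{\simc}$ is a parahoric subgroup. Its reductive quotient $\overline\bH$ is defined over $\F_\ell$ and has root system
\[
R_x=\{\alpha\in R:\alpha(x)\in\Z\}.
\]
Let $\overline\Gamma$ be the image of $\Gamma'$ in $\overline\bH(\F_\ell)$. The kernel of this map is pro-$\ell$. By Theorem \ref{rank}, the total $\ell$-rank of $\overline\Gamma$ equals the rank of $\overline\bH$.

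Apply Nori's theorem \cite[Thm. B]{No87} in a faithful representation of $\overline\bH$ with bounded dimension and bounded highest weights. It gives a connected $\F_\ell$-subgroup $\bS\subset\overline\bH$, generated by unipotent one-parameter subgroups, with $\overline\Gamma^+=\bS(\F_\ell)^+$. Here $+$ denotes the subgroup generated by the elements of order $\ell$, which has index prime to $\ell$. So the semisimple rank of $\bS$ equals the rank of $\overline\bH$. It follows that $\bS$ lies in no proper parabolic subgroup of $\overline\bH$, and by the Borel-Tits theorem its unipotent radical is trivial.

Thus $\bS$ is semisimple of maximal rank. After conjugation over $\overline\F_\ell$, it contains the reduction of $\bT$, and its roots form a closed subsystem $R_{\bS}\subset R_x$ of full rank in $R$. Let $\Delta\subset\Gamma'$ be the preimage of $\bS(\F_\ell)^+$.

\smallskip
\emph{Step 3: the lattices attached to $x$.} Let $M=\bigoplus_\chi M_\chi$ be an $\cO$-lattice in $U_\ell\otimes F$ that is stable under the Chevalley model, with its weight decomposition. For large $\ell$, the reduction $M/\ell M$ is irreducible. So $\ell^e\phi$ is perfect on $M$ for some $e\in\Z$. For $r\in\R$ put
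\[
M_r=\bigoplus_\chi\ell^{\lceil r-\chi(x)\rceil}M_\chi,\qquad M_{r+}=\bigcup_{s>r}M_s,\qquad\gr_r=M_r/M_{r+}.
\]
The parahoric subgroup is generated by $\bT(\cO)$ and the root elements $u_\alpha(a)$ with $\mathrm{ord}_\ell(a)+\alpha(x)\geq0$. It therefore preserves these lattices, and it acts on $\gr_r$ through $\overline\bH$. The weights of $\gr_r$ are the weights $\chi$ of $U_\ell$ with $\chi(x)\equiv r\pmod\Z$, with the same multiplicities.

The form $\ell^e\phi$ pairs $M_\chi$ perfectly with $M_{-\chi}$. Hence the $\phi$-dual of $M_r$ is
\[
\bigoplus_\chi\ell^{\,e-\lceil r+\chi(x)\rceil}M_\chi=M_{(e-1-r)+}.
\]
Put $r_0=(e-1)/2$, so that $M_{r_0}$ is the dual of $M_{r_0+}$. Apply Lemma \ref{witt} to $\Lambda\otimes\cO$ and $M_{r_0+}$. It shows that every self-dual simple $\overline\F_\ell[\Delta]$-module has even multiplicity in $\gr_{r_0}$.

\smallskip
\emph{Step 4: $x$ is hyperspecial for $\bG_\ell$.} The highest weights of $\bS$ on the spaces $\gr_r$ are bounded independently of $\ell$. So for large $\ell$, the composition factors have the same highest weights as the constituents of $U_\ell$ under the characteristic zero subgroup with roots $R_{\bS}$. By (S), they are all self-dual. This has two consequences.

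First, the set of weights of each $\gr_r$ is stable under $\chi\mapsto-\chi$. Hence $\chi(x)\in\frac12\Z$ for every weight $\chi$ of $U_\ell$.

Second, by Steinberg's theorem \cite{St63}, distinct composition factors remain simple and non-isomorphic on $\bS(\F_\ell)^+$. By Step 3, each of them has even multiplicity in $\gr_{r_0}$. So every weight $\chi$ with $\chi(x)\equiv r_0\pmod\Z$ has even multiplicity in $U_\ell$.

Consequently, every weight of multiplicity one satisfies $\chi(x)\equiv r_0+\frac12\pmod\Z$. By Lemma \ref{mult}, $\alpha(x)\in\Z$ for all roots $\alpha$ of $\bG_\ell$. Thus the image of $x$ in the building of $\bG_\ell^{\ad}$ is special over $F$, that is, hyperspecial. By \cite[\S\S1.10.2, 3.8.1]{Ti79}, $\bG_\ell$ is unramified. The Galois image is compact and fixes this point, so it lies in the corresponding hyperspecial subgroup. \qed

\subsubsection{Proof of Corollary \ref{corS}}
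Theorem \ref{thm3} gives (d), and Theorem \ref{thm2}(iii) then gives $\bG\subset\GL_{n,\Q}$. For almost all $\ell$, the group $\bG(\Q_\ell)\cap\GL_n(\Z_\ell)$ is hyperspecial, and $\bG^{\ad}(\Q_\ell)$ permutes the hyperspecial subgroups transitively \cite[\S\S3.9.1, 2.5]{Ti79}. By irreducibility, $\bG^{\ad}(\Q_\ell)\subset\mathrm{PGL}_n(\Q_\ell)$. So for almost all $\ell\in\cL$, a change of basis that normalizes $\bG$ moves the Galois image into $\bG(\Q_\ell)\cap\GL_n(\Z_\ell)$. \qed

\subsection{Final remarks}\label{final}
\begin{enumerate}[(1)]
\item The Mumford-Tate conjecture predicts a common form for every smooth projective variety over a number field. To deduce this from Theorem \ref{thm2}, one would have to prove (b) and (d) for the set of all primes and to dispense with (c). We have done none of these in general.
\item Condition (c) is used only in Proposition \ref{rigid}. Any other source of rigid Frobenius elements would serve equally well, as Theorem \ref{Chin} does in the proof of Theorem \ref{thm1}.
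\item Suppose that $E$ has a real place and the representation is reducible. The proof of part (iii) of the main theorem still shows that the classes $m_\omega A_\omega$ vanish at all finite places. So the obstruction to realizing our form $\bG$ inside $\GL_{n,E}$ is supported at real places.
\end{enumerate}

\end{document}
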